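\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\kk}{\kappa}

\begin{document}

\title[Time-delay correlators by integration by parts]{Time-delay correlators of chaotic cavities by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary and self-contained proof of the theorem of Cunden, Mezzadri, Simm and Vivo on the leading order joint cumulants of the power traces of the Wigner-Smith matrix. The proof holds for every $\beta>0$. It needs neither the asymptotic theory of one-cut ensembles nor functional derivatives with respect to the potential. The integrality of the limiting cumulants follows in a few lines.
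\end{abstract}

\maketitle

\section{Introduction}
The time that a wave spends in a chaotic cavity with $N$ open channels is described by the Wigner-Smith matrix $Q$~\cite{Wig55,Smi60}, whose eigenvalues $\tau_1,\dots,\tau_N$ are called proper delay times (see~\cite{FS26} for a review). For ideal leads, Brouwer, Frahm and Beenakker~\cite{BFB97} found that the variables $\lambda_i=(N\tau_i)^{-1}>0$ have the Laguerre density
\begin{equation}\label{eq:rho}
\rho(\lambda_1,\dots,\lambda_N)\propto\prod_{i<j}|\lambda_i-\lambda_j|^{\beta}\prod_{i}\lambda_i^{\beta N/2}e^{-\beta N\lambda_i/2}.
\end{equation}
The physical values of the Dyson index are $\beta=1,2,4$; here any fixed $\beta>0$ is allowed. We are interested in the power traces
\[
\T_\kk=N^{\kk-1}\Tr Q^\kk=\frac1N\sum_{i}\lambda_i^{-\kk},\qquad\kk\geq0,
\]
and in the limits of their joint cumulants,
\begin{equation}\label{eq:alpha}
\alpha[\kk_1,\dots,\kk_v]=\lim_{N\to\infty}(\beta N^2)^{v-1}C_v(\T_{\kk_1},\dots,\T_{\kk_v}).
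\end{equation}

These limits were computed in~\cite{BK10} for $v=1$, in~\cite{Cunden15} for $v=2$, and in~\cite{MS13} for $\kk_1=\dots=\kk_v=1$. The general case is the main theorem of Cunden, Mezzadri, Simm and Vivo~\cite[Theorem 1]{CMSV}. It expresses the generating function of~\eqref{eq:alpha} through the iterative scheme of Ambj\o rn, Chekhov, Kristjansen and Makeenko~\cite{ACKM}. Later, Cunden, Dahlqvist and O'Connell~\cite{CDO} used Weingarten calculus to write the cumulants for $\beta=2$ as sums of monotone Hurwitz numbers. This settled the integrality conjecture of~\cite{CMSV}, but it does not give the scheme or the other values of $\beta$.

The argument of~\cite{CMSV} places~\eqref{eq:rho} in the family of all one-cut ensembles and differentiates formally with respect to the potential. For the justification it refers to the large-$N$ expansions of Ercolani and McLaughlin~\cite{EM03} and, for general $\beta$, of Borot and Guionnet~\cite{BG13}. Most of the work is done there: the proof in~\cite{BG13} uses the equilibrium measure, large deviations of the extreme eigenvalues, concentration estimates and the inversion of an integral operator. Moreover, that expansion is stated for Green functions away from $[0,\infty)$, whereas the $\T_\kk$ are read off at the origin. The treatment of the Laguerre ensemble by Forrester, Rahman and Witte~\cite{FRW17}, which is the closest to ours, also takes the size of the cumulants from~\cite{BG13}.

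Our purpose is to prove the theorem with none of this theory. Two observations suffice.
\begin{enumerate}
\item Every observable that we need is the sum of a constant, $N^{-2}$ times a divergence, and $N^{-1}$ times another such observable. Integrating a divergence by parts lowers the order of a cumulant by one, so $C_v=O(N^{2-2v})$ by induction.
\item The scheme amounts to differentiating one series $Y$ repeatedly, and $Y^2$ has no pole at the edge of the spectrum. By the Leibniz rule and Liouville's theorem, the scheme therefore solves the limiting loop equations.
\end{enumerate}
The only inequalities involved are H\"older's and the sign of an imaginary part. The potential is never varied, and the origin is treated together with all other points. In exchange, the proof is specific to the Laguerre weight.

Several ingredients are borrowed. Loop equations are classical~\cite{Migdal83,AJM90}, and ours are those of~\cite[Proposition 3.4]{FRW17}. Lowering the order of a cumulant by integration by parts is familiar from the work of Nourdin and Peccati~\cite{NP10}. Reducing observables modulo divergences is the Batalin-Vilkovisky approach to Laplace integrals~\cite{GJF12}, applied to the GUE in~\cite{GHZ22}. The sign argument is standard in the resolvent method~\cite{PS11}. In the language of topological recursion~\cite{Eynard04,BEO15}, observation (2) combines the variation of the spectral curve with the quadratic loop equation. Our contribution is the short proof obtained from these ideas, in particular the proof of Lemma~\ref{lem:size}.

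Section~\ref{sec:gen} sets up the integration by parts and Section~\ref{sec:scheme} describes the scheme. The theorem is stated and proved in Section~\ref{sec:main}, and integrality is deduced in Section~\ref{sec:more}. Two short calculations are placed in Appendices~\ref{app:cumul} and~\ref{app:calc}.

\section{Generalities about the inverse delay times}
\label{sec:gen}
Let $\Omega=\C\setminus(0,\infty)$, a set which contains the origin. For points of $\Omega$, define the resolvent and the \emph{connected Green functions}
\[
W(z)=\frac1N\sum_i\frac1{z-\lambda_i},\qquad g_v(z_1,\dots,z_v)=C_v\bigl(W(z_1),\dots,W(z_v)\bigr).
\]
The Taylor series of $W$ at the origin is given by
\begin{equation}\label{eq:WT}
1-zW(z)=\sum_{\kk\geq0}\T_\kk z^\kk .
\end{equation}
Derivatives of $g_v$ are always taken inside the cumulant. Thus $g_v$ has a formal Taylor series at every point of $\Omega^v$, and each coefficient is defined once $N$ is large enough. Identities between Green functions are read coefficient by coefficient.

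For a vector field $\xi=\sum_ih_i\,\partial/\partial\lambda_i$ put $\dv\xi=\rho^{-1}\sum_i\partial(h_i\rho)/\partial\lambda_i$. Integration by parts gives
\begin{equation}\label{eq:ibp}
\avg{X\dv\xi}=-\avg{\xi X},
\end{equation}
where $\avg{\cdot}$ is the average with respect to $\rho$. All functions $X$ and $h_i$ used below are smooth on $(0,\infty)^N$. Together with their first derivatives, they are bounded by multiples of $(1+\sum_i\lambda_i^{-1})^p$ with $p$ independent of $N$. The density $\rho$ is absolutely continuous in each $\lambda_i$, vanishes like $\lambda_i^{\beta N/2}$ at zero, and decays exponentially at infinity. So for large $N$ all integrals converge and there are no boundary terms. In terms of cumulants, \eqref{eq:ibp} becomes (Appendix~\ref{app:cumul})
\begin{equation}\label{eq:ibpC}
C_{n+1}(\dv\xi,X_1,\dots,X_n)=-\sum_{i=1}^nC_n(X_1,\dots,\xi X_i,\dots,X_n).
\end{equation}

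We shall use the vector fields
\[
\xi_x=\sum_i\frac{\lambda_i}{x-\lambda_i}\frac{\partial}{\partial\lambda_i},\qquad x\in\Omega .
\]
Symmetrizing the contribution of the Vandermonde factor, we find
\[
\dv\xi_x=\sum_i\frac{x}{(x-\lambda_i)^2}+\frac\beta2\sum_{i\neq j}\frac{x}{(x-\lambda_i)(x-\lambda_j)}+\frac{\beta N}2\sum_i\frac{1-\lambda_i}{x-\lambda_i}.
\]
With the notation $P(x)=xW(x)^2+(1-x)W(x)+1$, this reads
\begin{equation}\label{eq:div}
\frac{2}{\beta N^2}\dv\xi_x=P(x)+\frac{\beta-2}{\beta N}\,xW'(x).
\end{equation}
The action of $\xi_x$ on the resolvent is
\begin{equation}\label{eq:xiW}
\xi_xW(z)=\frac1N\sum_i\frac{\lambda_i}{(x-\lambda_i)(z-\lambda_i)^2}=\frac{\partial}{\partial z}\frac{xW(x)-zW(z)}{x-z}.
\end{equation}

\begin{rmk}\label{rmk:dd}
Each Taylor coefficient of a divided difference $(f(x)-f(z))/(x-z)$ at $(x_0,z_0)$ is a fixed finite linear combination of Taylor coefficients of $f$ at $x_0$ and $z_0$. This is clear if $x_0\neq z_0$. If $x_0=z_0$, the coefficient of order $(p,q)$ is the coefficient of $f$ of order $p+q+1$. Coinciding points therefore need no special treatment.
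\end{rmk}

Consider a family $u$ of functions $u(z_1,\dots,z_v)$, one for each $v\geq1$. Given $n\geq1$ and a subset $I=\{i_1<\dots<i_k\}$ of $[n]=\{1,\dots,n\}$, write $u_I(x)=u(x,z_{i_1},\dots,z_{i_k})$ and $I^c=[n]\setminus I$. Define
\begin{multline}\label{eq:L}
\cL_n[u]=x\sum_{I\subseteq[n]}u_I(x)u_{I^c}(x)+(1-x)u_{[n]}(x)\\
+2\sum_{i=1}^n\frac{\partial}{\partial z_i}\frac{x\,u_{[n]\setminus i}(x)-z_i\,u_{[n]\setminus i}(z_i)}{x-z_i}.
\end{multline}
Now take $\xi=\xi_x$ and $X_i=W(z_i)$ in~\eqref{eq:ibpC}, insert~\eqref{eq:div} and~\eqref{eq:xiW}, and expand the cumulant containing $W(x)^2$ by~\eqref{eq:square}. After multiplication by $2(\beta N^2)^{n-1}$, we see that the rescaled Green functions $w(z_1,\dots,z_v)=(\beta N^2)^{v-1}g_v(z_1,\dots,z_v)$ satisfy the \emph{loop equations}
\begin{equation}\label{eq:loop}
\cL_n[w]=-\frac{x}{\beta N^2}\,w(x,x,z_1,\dots,z_n)-\frac{\beta-2}{\beta N}\,x\,\frac{\partial w_{[n]}(x)}{\partial x}.
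\end{equation}

\section{Iterative scheme for the Green functions}
\label{sec:scheme}
We recall the scheme of~\cite{ACKM} in the form used in~\cite{CMSV}. For us it is only a definition: $A<B$ and $M_\ell,J_\ell$ ($\ell\geq1$) are independent real variables with $M_1J_1\neq0$, and no matrix model is attached to them.

\subsection{The recursion}
Let $S(z)=\sqrt{(z-A)(z-B)}$ be the branch that is holomorphic off $[A,B]$ and asymptotic to $z$ at infinity. For $z\notin[A,B]$, let $D=D(z)$ be the derivation in the variables $A,B,M_\ell,J_\ell$ given by
\begin{align}
DA&=\frac1{M_1(z-A)S(z)},\qquad DB=\frac1{J_1(z-B)S(z)},\label{eq:DA}\\
DM_\ell&=\Bigl(\ell+\frac12\Bigr)\Bigl(M_{\ell+1}-\frac{M_1}{(z-A)^\ell}\Bigr)DA\label{eq:DM}\\
&\quad+\frac12\Bigl(\frac{J_1}{(B-A)^\ell}-\frac{J_1}{(z-A)^\ell}-\sum_{p=1}^\ell\frac{M_p}{(B-A)^{\ell-p+1}}\Bigr)DB.\nonumber
\end{align}
The formula for $DJ_\ell$ is~\eqref{eq:DM} with $(A,M)$ and $(B,J)$ exchanged. Put
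\begin{equation}\label{eq:K}
K(x,z)=\frac{xz-(A+B)(x+z)/2+AB}{(x-z)^2S(x)S(z)}=\frac1{S(z)}\frac{\partial}{\partial x}\frac{S(x)}{z-x}.
\end{equation}
The scheme is
\begin{align}
G_{1,0}(z_1)&=\frac{z_1-1-S(z_1)}{2\sqrt{AB}\,z_1},\label{eq:G1}\\
G_{2,0}(z_1,z_2)&=\frac1\beta\Bigl[K(z_1,z_2)-\frac1{(z_1-z_2)^2}\Bigr],\label{eq:G2}\\
G_{v,0}(z_1,\dots,z_v)&=-\frac1\beta D(z_v)\,G_{v-1,0}(z_1,\dots,z_{v-1})\qquad(v\geq3).\label{eq:Gv}
\end{align}
By induction, $G_{v-1,0}$ involves $M_\ell$ and $J_\ell$ only for $\ell\leq v-3$. Hence $D$ acts on it as the truncated operator $\widehat D_v$ of~\cite{CMSV}.

Formula~\eqref{eq:K} gives
\[
\beta G_{2,0}(x,z)=-\frac1{S(z)}\frac{\partial}{\partial x}\frac{S(x)-S(z)}{x-z}.
\]
So $G_{2,0}(x,z)$ is holomorphic for $x,z\notin[A,B]$, the diagonal included, and it is $O(x^{-2})$ as $x\to\infty$. Differentiation in the parameters preserves both properties. Thus every $G_{v,0}(x,z_1,\dots,z_{v-1})$ with $v\geq2$ is holomorphic on $(\C\setminus[A,B])^v$ and is $O(x^{-2})$.

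\subsection{The rules as a single identity}
Introduce the formal series
\[
Y(x)=S(x)\sum_{\ell\geq1}M_\ell\,(x-A)^{\ell-1}.
\]
We let $D$ act at fixed $x$, term by term on Laurent series in $x-A$ and in the usual way on the factor $S(x)$. On expansions of rational functions of $x$ this agrees with ordinary differentiation. Summing geometric series (Appendix~\ref{app:calc}) turns the rules~\eqref{eq:DA}--\eqref{eq:DM} into
\begin{equation}\label{eq:key}
-D(z)\,Y(x)=K(x,z),
\end{equation}
where $K(x,z)/S(x)$ is expanded at $x=A$. By symmetry, the same identity holds at $x=B$ for the series $S(x)\sum_{\ell\geq1} J_\ell(x-B)^{\ell-1}$.

\section{Main Result}
\label{sec:main}
The generating function of the limiting cumulants~\eqref{eq:alpha} is
\[
F_{v,0}(z_1,\dots,z_v)=\beta^{1-v}\sum_{\kk_1,\dots,\kk_v\geq0}\alpha[\kk_1,\dots,\kk_v]\,z_1^{\kk_1}\cdots z_v^{\kk_v}.
\]
We write $|_*$ for evaluation of $A,B,M_\ell,J_\ell$ at
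\begin{equation}\label{eq:values}
a=3-\sqrt8,\qquad b=3+\sqrt8,\qquad m_\ell=\frac{(-1)^\ell}{2a^\ell},\qquad j_\ell=\frac{(-1)^\ell}{2b^\ell},
\end{equation}
and we set
\[
s=S|_*,\qquad\gamma(z_1,\dots,z_v)=\beta^{v-1}G_{v,0}(z_1,\dots,z_v)|_*.
\]
Then $s(z)^2=z^2-6z+1$ and $s(0)=-1$. So $\gamma(z)=(z-1-s(z))/(2z)$ is holomorphic off $[a,b]$, is $O(1/z)$ at infinity, and satisfies
\begin{equation}\label{eq:quad}
z\gamma(z)^2+(1-z)\gamma(z)+1=0.
\end{equation}
The two observations of the Introduction lead to the following lemmas.

\begin{lem}\label{lem:size}
Every Taylor coefficient of $w(z_1,\dots,z_v)$ at a point of $\Omega^v$ is bounded as $N\to\infty$. Every Taylor coefficient of $w(z)-\gamma(z)$ at a point of $\Omega$ is $O(1/N)$.
\end{lem}

\begin{lem}\label{lem:solve}
$\cL_n[\gamma]=0$ for all $n\geq1$.
\end{lem}

\begin{theorem}[Cunden, Mezzadri, Simm and Vivo]\label{thm:1}
Let $\beta>0$ and $v\geq1$. The limit $g_{v,0}=\lim_{N\to\infty}N^{2(v-1)}g_v$ exists on $\Omega^v$, and
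\begin{equation}\label{eq:gG}
g_{v,0}(z_1,\dots,z_v)=G_{v,0}(z_1,\dots,z_v)|_*,
\end{equation}
with $G_{v,0}$ given by~\eqref{eq:G1}--\eqref{eq:Gv}. In particular, $g_{v,0}$ extends holomorphically to $(\C\setminus[a,b])^v$. The limits~\eqref{eq:alpha} exist and do not depend on $\beta$, and for $|z_1|,\dots,|z_v|<a$
\begin{equation}\label{eq:Fg}
F_{v,0}(z_1,\dots,z_v)=(-1)^vz_1\cdots z_v\,g_{v,0}(z_1,\dots,z_v)+\delta_{1,v}.
\end{equation}
All these limits are approached with error $O(1/N)$.
\end{theorem}

\begin{rmk}
In~\cite{CMSV} the last term of~\eqref{eq:Fg} is printed as $\delta_{1,v}(2-z_1)$. This is a misprint, since it would give $F_{1,0}(0)=2$ while $\T_0=1$. The values~\eqref{eq:values} are the explicit ones of~\cite{CMSV}. They are introduced there as contour integrals, in which the square root has to be read as $-s$; we do not use those integrals.
\end{rmk}

Near the origin $s(z)=-\sqrt{z^2-6z+1}$, with the principal root. One finds, for example,
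\begin{align*}
F_{1,0}(z)&=\frac12\Bigl(3-z-\sqrt{z^2-6z+1}\Bigr),\\
F_{3,0}(z_1,z_2,z_3)&=\frac{16\,z_1z_2z_3\,(z_1z_2z_3-z_1-z_2-z_3+6)}{\beta^2\prod_{i=1}^3(z_i^2-6z_i+1)^{3/2}},
\end{align*}
in agreement with the formulae displayed in~\cite{CMSV}.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Write $f\approx h$ if every Taylor coefficient of $f-h$, at every point with coordinates in $\Omega$, is $O(1/N)$. We prove that $w\approx\gamma$ by induction on the number of arguments. For one argument this is part of Lemma~\ref{lem:size}.

Suppose it holds for at most $n$ arguments. By~\eqref{eq:loop} and the two lemmas,
\[
\cL_n[w]\approx0=\cL_n[\gamma].
\]
The function $w_{[n]}$ enters $\cL_n[w]$ only through the term
\[
\bigl(2xw(x)+1-x\bigr)w_{[n]}(x)\approx-s(x)\,w_{[n]}(x),
\]
and the corresponding term of $\cL_n[\gamma]$ is $-s(x)\gamma_{[n]}(x)$. All other terms are built from functions of at most $n$ arguments. By the induction hypothesis and Remark~\ref{rmk:dd}, they agree for $w$ and $\gamma$ in the sense of $\approx$. Hence $s\,w_{[n]}\approx s\,\gamma_{[n]}$. Since $s$ has no zero in $\Omega$, the induction is complete.

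The coefficients of order zero in $w\approx\gamma$ give~\eqref{eq:gG}. By~\eqref{eq:WT} and multilinearity, $(\beta N^2)^{v-1}C_v(\T_{\kk_1},\dots,\T_{\kk_v})$ is the coefficient of $z_1^{\kk_1}\cdots z_v^{\kk_v}$ in the Taylor series at the origin of
\[
(-1)^vz_1\cdots z_v\,w(z_1,\dots,z_v)+\delta_{1,v}.
\]
So it converges to the same coefficient with $\gamma$ in place of $w$. As $\gamma$ is independent of $\beta$ and holomorphic for $|z_i|<a$, the remaining assertions follow.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:size}]
\emph{Step 1: each $\T_\kk$ has moments of all orders bounded as $N\to\infty$.} The coefficient of $x^k$ in the expansion of $\xi_x$ at the origin is $\eta_k=-\sum_i\lambda_i^{-k}\partial/\partial\lambda_i$. It satisfies $\eta_k\T_\kk=\kk\T_{\kk+k+1}$, and~\eqref{eq:div} gives
\begin{equation}\label{eq:eta}
\frac{2\dv\eta_k}{\beta N^2}=H_k-\Bigl(1+\frac{(\beta-2)k}{\beta N}\Bigr)\T_{k+1},\qquad H_k=\T_k+\sum_{p=1}^k\T_p\T_{k+1-p}.
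\end{equation}
Put $T=\T_{k+1}$ and apply~\eqref{eq:ibp} with $\xi=\eta_k$ and $X=T^{q-1}$, where $q\geq2$ is an integer:
\[
\Bigl(1+\frac{(\beta-2)k}{\beta N}\Bigr)\avg{T^q}=\avg{H_kT^{q-1}}+\frac{2(q-1)(k+1)}{\beta N^2}\avg{T^{q-2}\T_{2k+2}}.
\]
Since $\T_{2k+2}\leq NT^2$, we get $\avg{T^q}\leq2\avg{H_kT^{q-1}}$ for large $N$. H\"older's inequality then gives $\avg{T^q}\leq2^q\avg{H_k^q}$. The claim follows by induction on $k$, starting from $\T_0=1$.

\smallskip
\emph{Step 2: an algebra of observables.} Subtracting~\eqref{eq:quad} from $P$, we obtain
\begin{equation}\label{eq:factor}
P(z)=\bigl(W(z)-\gamma(z)\bigr)U(z),\qquad U(z)=zW(z)+\frac{1-z-s(z)}2.
\end{equation}
If $\Im z>0$, then $\Im(zW(z))<0$ and $\Im s(z)>0$, so $|U(z)|\geq|\Im z|/2$. The same bound holds for $\Im z<0$ by conjugation. If $z\leq0$, then $zW(z)\geq0$ and $s(z)\leq-1$, so $U(z)\geq1$.

Let $\cA$ be the complex unital algebra generated by
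\[
\frac1N,\qquad W^{(k)}(z),\qquad\frac1{U(z)}\qquad(z\in\Omega,\ k\geq0),
\]
its elements being regarded as sequences of random variables indexed by $N$. Each generator is bounded by a constant, except for $W^{(k)}(0)=-k!\,\T_{k+1}$. By Step~1 and H\"older's inequality, every joint cumulant of elements of $\cA$ is $O(1)$.

Let $\cV$ be the set of finite linear combinations of the vector fields $\partial_x^k\xi_x$ ($x\in\Omega$, $k\geq0$) with coefficients in $\cA$. Every $\xi\in\cV$ maps $\cA$ into itself. It is enough to check this on the generators, where it follows from~\eqref{eq:xiW}, Remark~\ref{rmk:dd} and $\xi(1/U)=-z\,(\xi W)/U^2$.

\smallskip
\emph{Step 3: every $X\in\cA$ can be written as}
\begin{equation}\label{eq:decomp}
X=c+\frac1{N^2}\dv\xi+\frac1NZ,\qquad c\in\C,\quad\xi\in\cV,\quad Z\in\cA.
\end{equation}
Let $\cI$ be the linear space of elements of $\cA$ of this form with $c=0$. It is an ideal, because
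\[
X\dv\xi=\dv(X\xi)-\xi X .
\]
It contains $1/N$. By~\eqref{eq:div}, it contains $P^{(k)}(z)$ for all $z\in\Omega$ and $k\geq0$. The $z$-derivatives of $1/U$ lie in $\cA$, so $\cI$ also contains $W-\gamma=P/U$ and all its $z$-derivatives. Finally, it contains
\[
\frac1{U(z)}+\frac1{s(z)}=\frac{z\,(W(z)-\gamma(z))}{s(z)U(z)}.
\]
Thus every generator of $\cA$ is congruent to a constant modulo $\cI$, and therefore so is every element. This proves~\eqref{eq:decomp}.

For $X=W^{(k)}(z)$ we have found $c=\gamma^{(k)}(z)$. Since $\avg{\dv\xi}=0$, averaging~\eqref{eq:decomp} gives the second assertion of the lemma.

\smallskip
\emph{Step 4: the size of the cumulants.} We show by induction on $m\geq0$ that
\[
C_v(X_1,\dots,X_v)=O\bigl(N^{-\min(m,\,2v-2)}\bigr)\quad\text{for all $v\geq1$ and $X_1,\dots,X_v\in\cA$.}
\]
Step~2 covers the cases $m=0$ and $v=1$. For $v\geq2$, decompose $X_1$ as in~\eqref{eq:decomp}. The constant does not contribute, and~\eqref{eq:ibpC} gives
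\[
C_v(X_1,\dots,X_v)=\frac1NC_v(Z,X_2,\dots,X_v)-\frac1{N^2}\sum_{i=2}^vC_{v-1}(X_2,\dots,\xi X_i,\dots,X_v).
\]
The bound for $m$, applied on the right, yields the bound for $m+1$ on the left. Taking $m=2v-2$ and $X_i=W^{(k_i)}(z_i)$ proves the first assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
Fix $z_1,\dots,z_n\notin[a,b]$. All the $\gamma_I(x)$ are holomorphic off $[a,b]$. At infinity $\gamma_\emptyset(x)=O(x^{-1})$, and $\gamma_I(x)=O(x^{-2})$ for $I\neq\emptyset$. By~\eqref{eq:L}, $\cL_n[\gamma]$ is a holomorphic function of $x\notin[a,b]$ that vanishes at infinity. By Liouville's theorem, it suffices to show that it is rational and has no pole at $a$ or $b$.

We complete the square. Let $y_I=\gamma_I+r_I$, where
\[
r_\emptyset=\frac{1-x}{2x},\qquad r_{\{i\}}=\frac1{(x-z_i)^2},\qquad r_I=0\quad\text{for }|I|\geq2.
\]
Then~\eqref{eq:L} becomes
\begin{equation}\label{eq:Ly}
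\cL_n[\gamma]=x\sum_Iy_Iy_{I^c}-x\sum_Ir_Ir_{I^c}-2\sum_{i=1}^n\frac{\partial}{\partial z_i}\frac{z_i\,\gamma_{[n]\setminus i}(z_i)}{x-z_i}.
\end{equation}
The last two terms are rational in $x$ and regular at $a$ and $b$, so only the first needs attention.

For $I=\{i_1<\dots<i_k\}$ put $D_I=(-D(z_{i_k}))\cdots(-D(z_{i_1}))$. We claim that, as expansions at $x=a$,
\begin{equation}\label{eq:yDY}
y_I=(D_IY)|_*\qquad\text{for all }I\subseteq[n].
\end{equation}
For $I=\emptyset$ both sides equal $-s(x)/(2x)$, because $\sum_{\ell\geq1} m_\ell(x-a)^{\ell-1}=-1/(2x)$. For $I\neq\emptyset$ both sides equal $(D_{I\setminus i_1}K(x,z_{i_1}))|_*$, the left by~\eqref{eq:G2}--\eqref{eq:Gv} and the right by~\eqref{eq:key}. These expressions also show that each $y_I$ is $s(x)$ times a rational function of $x$. Hence $\sum_Iy_Iy_{I^c}$ is rational. By~\eqref{eq:yDY} and the Leibniz rule, its Laurent series at $a$ is
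\[
\sum_Iy_Iy_{I^c}=\bigl(D_{[n]}(Y^2)\bigr)\big|_* .
\]
Now $Y^2$ contains only nonnegative integer powers of $x-A$, and differentiation in the parameters preserves this property. So there is no pole at $a$. Exchanging $(A,M)$ with $(B,J)$ shows that there is none at $b$.
\end{proof}

\section{Further results on the limiting cumulants}
\label{sec:more}
It was conjectured in~\cite{CMSV}, and proved in~\cite{CDO}, that the numbers~\eqref{eq:alpha} are nonnegative integers. This can also be read off from~\eqref{eq:eta}, which is the loop equation written for moments (compare~\cite[Section 7]{CMOS}). For $I\subseteq[n]$ we write $\kk_I=(\kk_i)_{i\in I}$.

\begin{theorem}\label{thm:2}
For $n,k\geq0$ and $\kk_1,\dots,\kk_n\geq0$ we have $\alpha[0,\kk_{[n]}]=\delta_{n,0}$ and
\begin{multline}\label{eq:rec}
\alpha[k+1,\kk_{[n]}]=\alpha[k,\kk_{[n]}]+\sum_{p=1}^k\sum_{I\subseteq[n]}\alpha[p,\kk_I]\,\alpha[k+1-p,\kk_{I^c}]\\
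+2\sum_{i=1}^n\kk_i\,\alpha[\kk_i+k+1,\kk_{[n]\setminus i}].
\end{multline}
Consequently, $\alpha[\kk_1,\dots,\kk_v]$ is a nonnegative integer multiple of $2^{v-1}$.
\end{theorem}

\begin{proof}
The initial values express $\T_0=1$. Apply~\eqref{eq:ibpC} with $\xi=\eta_k$ and $X_i=\T_{\kk_i}$, use~\eqref{eq:eta} and~\eqref{eq:square}, and multiply by $2(\beta N^2)^{n-1}$. By Theorem~\ref{thm:1}, the terms with cumulants of order $n+2$ tend to zero, and the others give~\eqref{eq:rec}. The last assertion follows by induction on $n$ and, for fixed $n$, on $k$.
\end{proof}

For instance, \eqref{eq:rec} gives $\alpha[\kk]=1,2,6,22$ for $\kk=1,2,3,4$, and then
\[
\alpha[1,1]=4,\quad\alpha[2,1]=24,\quad\alpha[3,1]=132,\quad\alpha[1,1,1]=96,\quad\alpha[1,1,1,1]=5088.
\]
These values agree with Table~1 of~\cite{CMSV}.

\appendix

\section{Two identities for cumulants}
\label{app:cumul}
The cumulant $C_n(X_1,\dots,X_n)$ is the coefficient of $t_1\cdots t_n$ in the formal series $\log\avg{E}$, where $E=\exp\sum_it_iX_i$. It is symmetric and multilinear, and for $n\geq2$ it vanishes if one argument is constant. We compute modulo $t_1^2,\dots,t_n^2$, so that only finitely many moments occur. Put $\avg{Z}_t=\avg{ZE}/\avg{E}$, $t^I=\prod_{i\in I}t_i$ and $X_I=(X_i)_{i\in I}$. The definition, applied with one or two extra variables, gives
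\[
\avg{Z}_t=\sum_It^IC_{|I|+1}(Z,X_I),\qquad
\avg{ZZ'}_t-\avg{Z}_t\avg{Z'}_t=\sum_It^IC_{|I|+2}(Z,Z',X_I).
\]
The coefficient of $t_1\cdots t_n$ in the second formula is the classical product rule
\begin{multline}\label{eq:square}
C_{n+1}(ZZ',X_{[n]})=C_{n+2}(Z,Z',X_{[n]})\\
+\sum_{I\subseteq[n]}C_{|I|+1}(Z,X_I)\,C_{n-|I|+1}(Z',X_{I^c}).
\end{multline}
Taking $X=E$ in~\eqref{eq:ibp} gives $\avg{\dv\xi}_t=-\sum_it_i\avg{\xi X_i}_t$. The coefficient of $t_1\cdots t_n$ in this identity is~\eqref{eq:ibpC}.

\section{Derivation of the identity for $Y$}
\label{app:calc}
Write $M(x)=\sum_{\ell\geq1}M_\ell(x-A)^{\ell-1}$, so that $Y=S(x)M(x)$. Differentiating at fixed $x$,
\[
\frac{DY}{S(x)}=\sum_{\ell\geq1}(x-A)^{\ell-1}DM_\ell-DA\sum_{\ell\geq0}\Bigl(\ell+\frac12\Bigr)M_{\ell+1}(x-A)^{\ell-1}+\frac{DB}2\frac{M(x)}{B-x}.
\]
Insert~\eqref{eq:DM}. Its terms in $M_{\ell+1}$ cancel the terms with $\ell\geq1$ of the second sum. Its sum over $p$ is the coefficient of $(x-A)^{\ell-1}$ in $M(x)/(B-x)$, so it cancels the last term. What remains is
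\[
\frac{DY}{S(x)}=-M_1\,DA\sum_{\ell\geq0}\Bigl(\ell+\frac12\Bigr)\frac{(x-A)^{\ell-1}}{(z-A)^\ell}+\frac{J_1\,DB}2\Bigl(\frac1{B-x}-\frac1{z-x}\Bigr).
\]
The series and the last bracket are respectively equal to
\[
\frac{z-A}{(z-x)^2}+\frac{z-A}{2(x-A)(z-x)}\qquad\text{and}\qquad-\frac{z-B}{(x-B)(z-x)}.
\]
Using~\eqref{eq:DA}, we conclude that
\[
-DY=\frac{S(x)}{S(z)}\Bigl[\frac1{(z-x)^2}+\frac1{2(z-x)}\Bigl(\frac1{x-A}+\frac1{x-B}\Bigr)\Bigr]=\frac1{S(z)}\frac{\partial}{\partial x}\frac{S(x)}{z-x}.
\]
By~\eqref{eq:K}, this is~\eqref{eq:key}.

\end{document}
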